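\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathscr T}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Second derivative estimates for augmented Hessian equations]{Short proofs of second derivative estimates for augmented Hessian equations with oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two estimates of Jiang and Trudinger for augmented Hessian equations whose matrix function is only regular. The first reduces the bound for second derivatives to the boundary. The second is the full bound under an oblique boundary condition that is uniformly concave in the gradient. For the first we use an auxiliary function with a single exponential weight and differentiate the equation in a rotating frame. For the second, one comparison lemma gives both the pure oblique and the pure tangential estimate.
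\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We are concerned with the augmented Hessian equation
\begin{equation}\label{eq}
F[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du)\quad\text{in }\Omega,
\end{equation}
and the boundary condition
\begin{equation}\label{bc}
\mathcal G[u]:=G(\cdot,u,Du)=0\quad\text{on }\partial\Omega.
\end{equation}
The functions $A,B,G$ have arguments $(x,z,p)$. The first takes values in the space $\mathbb S^n$ of symmetric matrices, and the other two are scalar. The function $F$ is $C^2$ on an open convex cone $\Gamma\subset\mathbb S^n$, with vertex $0$, which contains the positive definite matrices. A solution is \emph{admissible} if $w:=D^2u-A(\cdot,u,Du)$ lies in $\Gamma$. We say $F$ is \emph{orthogonally invariant} if $\Gamma$ and $F$ are unchanged by orthogonal conjugation. With $\sT=\operatorname{trace}F_r$, the structure conditions of \cite{JT1} are these.
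\begin{itemize}
\item[F1:] $F_r>0$ in $\Gamma$.
\item[F2:] $F$ is concave.
\item[F3:] $F(\Gamma)=(a_0,\infty)$, $a_0\ge-\infty$, and $\limsup_{r\to r_0}F(r)\le a_0$ for each $r_0\in\partial\Gamma$.
\item[F4:] $F(tr)\to\infty$ as $t\to\infty$, for each $r\in\Gamma$.
\item[F5:] $\sT$ has a positive lower bound on $\{a\le F\le b\}$.
\item[F5$^+$:] $\sT\to\infty$ as $|r|\to\infty$ in $\{a\le F\le b\}$.
\item[F6:] $F_{r_{ij}}r_{ik}r_{jk}\le o(|r|)\sT$ as $|r|\to\infty$ in $\{a\le F\le b\}$.
\end{itemize}
The last three are required for all $a_0<a<b<\infty$. Writing $A^k_{ij}=D_{p_k}A_{ij}$ and $A^{kl}_{ij}=D_{p_kp_l}A_{ij}$, we call $A$ \emph{regular} if
\begin{equation}\label{reg}
A_{ij}^{kl}\xi_i\xi_j\eta_k\eta_l\ge0\quad\text{whenever }\xi\cdot\eta=0.
\end{equation}
This condition comes from optimal transportation \cite{MTW,TW}.

Jiang and Trudinger treated the strict form of \eqref{reg} in \cite{JT1} and the weak form in \cite{JT2}. In the latter paper they bound $D^2u$ in terms of its boundary values \cite[Theorem 3.1]{JT2}, extending the Monge--Amp\`ere and $k$-Hessian cases in \cite{JTY1,JTY2}. They then obtain a full bound when $G$ is oblique and uniformly concave in $p$ \cite[Theorem 3.2]{JT2}. The first result is also the global ingredient in their work on the Dirichlet problem \cite{JT3}. We reprove both theorems in full, under the same numbers, using only calculus and the maximum principle. Their separate estimate for semilinear boundary conditions under strong monotonicity \cite[Theorem 3.3]{JT2} is not considered here.

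The proof of Theorem 3.1 in \cite{JT2} first builds a barrier $e^{K(\bar u-u)}$ from an admissible function $\bar u$, and adds a large multiple of it to $\log w_{\xi\xi}$ and a small quartic function of $Du$. The third derivatives are then handled by the formula of Andrews and Gerhardt \cite{An,Ge} and a partition of the eigenvalues according to size, a method found in \cite{CW,U3,Gu,JTY2}. We maximise instead
\[
\big(w_{\xi\xi}+\alpha|Du|^2\big)\,e^{K(\bar u-u)}.
\]
Concavity, applied in a rotating frame, gives more than is needed to cancel the gradient term produced by the weight, and the surplus absorbs the error due to the dependence of $A$ on $p$. So $\bar u-u$ need not be converted into a barrier first. Since $\alpha|Du|^2$ is added to $w_{\xi\xi}$ rather than to its logarithm, it controls negative eigenvalues of every size, and no partition is needed.

The proof of Theorem 3.2 in \cite{JT2} imports the pure oblique estimate from \cite{JT1}. For the tangential estimate it applies the linearized operator to a truncated function of $G_p(\cdot,u,Du)$. We freeze all such coefficients at a boundary point $x_0$ and bound the errors by a multiple of
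\[
|x-x_0|^2+|Du(x)-Du(x_0)|^2 .
\]
Both estimates then follow from one comparison lemma, without truncations or third derivatives of $G$.

Several ingredients are borrowed. Lemma \ref{zeta} is the first half of the barrier computation in \cite{JTY1,JT2}, and weights involving a subsolution also occur in \cite{Gu}. Lemma \ref{phi} is a variant of the distance barrier in \cite{JT1}. Lemma \ref{rot} is a linear form of the Andrews--Gerhardt inequality, and differentiation along rotations is used in \cite{CNS,ITW,JT1}. The splitting into tangential and oblique directions, and the use of the quadratic term from $G_{pp}$, follow \cite{LTU,U1,U2,TW,JT2}. Terms like $|Du-Du(x_0)|^2$ are familiar in barriers for non-tangential derivatives; compare \cite[Section 2]{JT1}. Our contribution is the way these are combined, in particular the two devices described above.

Section \ref{S2} contains the two barrier inequalities. The reduction to the boundary is proved in Section \ref{S31}, and the full estimate in Section \ref{S32}.

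\section{Barrier constructions}\label{S2}

Throughout, $F$ satisfies F1--F3, $A,B\in C^2(\bar\Omega\times\R\times\R^n)$, $A$ is regular, $B>a_0$ is convex in $p$, and $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ is an admissible solution of \eqref{eq}. Subscripts on $u$ and other scalar functions of $x$ denote derivatives. We put $F^{ij}=F_{r_{ij}}(w)$ and
\[
\cL v=F^{ij}(v_{ij}-A^k_{ij}v_k)-B_{p_k}v_k,\qquad \sT_1=1+\sT,\qquad \cE=F^{ij}u_{ik}u_{jk},
\]
with coefficients evaluated along $u$. Positive constants $C,c$, and the constants in $O(\cdot)$, depend only on $n,F,A,B,\Omega,|u|_{1;\Omega}$ and the further data specified below. Note that $F(w)=B$ stays in a fixed compact subinterval of $(a_0,\infty)$.

Splitting $\xi$ into parts parallel and orthogonal to $\eta$, we see from \eqref{reg} that $A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge-C|\xi||\eta||\xi\cdot\eta|$ for all $\xi,\eta$. Sum this over the eigenvectors of $\{F^{ij}\}$, weighted by the eigenvalues, and use the Cauchy--Schwarz inequality. The result is
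\begin{equation}\label{reg2}
F^{ij}A_{ij}^{kl}\eta_k\eta_l\ge-C|\eta|\,(\sT F^{ij}\eta_i\eta_j)^{1/2},
\end{equation}
where $A^{kl}_{ij}$ may be evaluated anywhere in a fixed bounded set.

A function $\bar u\in C^2(\Omega)\cap C^1(\bar\Omega)$ is \emph{admissible with respect to $u$} if
\[
\bar w:=D^2\bar u-A(\cdot,u,D\bar u)
\]
takes its values in a compact subset of $\Gamma$. This includes the definition in \cite[Section 2]{JT2}, where $\bar u\in C^2(\bar\Omega)$ and $\bar w\in\Gamma$ on $\bar\Omega$. Dependence of a constant on $\bar u$ means dependence on $|\bar u|_{1;\Omega}$ and this compact set. We call $\bar u$ a \emph{subsolution} if also
\begin{equation}\label{sub}
F(\bar w)\ge\bar B:=B(\cdot,u,D\bar u)\quad\text{in }\Omega.
\end{equation}

\begin{Lemma}\label{zeta}
Let $\bar u$ be admissible with respect to $u$, and suppose that F5$^+$ or \eqref{sub} holds. Then there are $\zeta\in C^2(\Omega)\cap C^1(\bar\Omega)$ and positive constants $\delta,R,C$, depending also on $\bar u$, such that $|\zeta|_{1;\Omega}\le C$ and
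\begin{equation}\label{Lzeta}
\cL\zeta\ge\delta\sT_1-CF^{ij}\zeta_i\zeta_j\quad\text{wherever }|D^2u|\ge R.
\end{equation}
\end{Lemma}

\begin{proof}
If \eqref{sub} holds, we first make it strict. Replace $\bar u$ by $\bar u+\epsilon e^{kx_1}$. The derivative of $F(\bar w)-\bar B$ at $\epsilon=0$ is at least $(ck^2-Ck)e^{kx_1}$, by F1 and compactness. Fixing $k$ large and then $\epsilon$ small, we keep admissibility and obtain $F(\bar w)-\bar B\ge c$.

In either case let $\zeta=\bar u-u$, and take $\delta$ so small that $\bar w-3\delta I$ stays in a compact subset of $\Gamma$. Taylor's formula gives
\[
\zeta_{ij}-A_{ij}^k\zeta_k=\bar w_{ij}-w_{ij}+\int_0^1(1-t)A_{ij}^{kl}(\cdot,u,Du+tD\zeta)\zeta_k\zeta_l\,dt.
\]
By F2 and the convexity of $B$,
\[
F^{ij}(\bar w_{ij}-w_{ij})\ge3\delta\sT+F(\bar w-3\delta I)-B,\qquad -B_{p_k}\zeta_k\ge B-\bar B.
\]
Hence \eqref{reg2} and Cauchy's inequality yield
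\[
\cL\zeta\ge\delta\sT-CF^{ij}\zeta_i\zeta_j+\big[\delta\sT+F(\bar w-3\delta I)-\bar B\big].
\]
Under F5$^+$ the bracket exceeds $\delta$ when $|D^2u|$ is large. For a strict subsolution it exceeds $\delta$ everywhere if $\delta$ is small enough.
\end{proof}

For the second barrier, let $\partial\Omega\in C^3$ have inner unit normal $\nu$ and distance function $d$. Put $P=I-\nu\otimes\nu$ and $\Omega_\rho=\{x\in\Omega: d(x)<\rho\}$. We regard $G$ as extended to a $C^2$ function of $(x,z,p)\in\R^n\times\R\times\R^n$. The $A$-curvature matrix of \cite{JT1} is
\[
K_A(y,z,p)=P\big(-D^2d(y)+A^k(y,z,p)\nu_k(y)\big)P,\qquad y\in\partial\Omega.
\]
The domain is \emph{uniformly $(\Gamma,A,G)$-convex with respect to $u$} if, whenever $y\in\partial\Omega$ and $G(y,u(y),p)\ge0$, we have $K_A(y,u(y),p)+\mu\nu\otimes\nu\in\Gamma$ for some $\mu>0$. Since $\Gamma$ is open and stable under addition of non-negative matrices, compactness then provides fixed $\mu,\sigma>0$ such that
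\begin{equation}\label{conv}
K_A(y,u(y),p)+\mu\nu\otimes\nu-3\sigma I\in\Gamma\quad\text{if }\ |p|\le\sup|Du|,\quad G(y,u(y),p)\ge-\sigma.
\end{equation}
These two numbers measure the uniform convexity, and we count them as part of the data.

\begin{Lemma}\label{phi}
Let $u$ satisfy \eqref{bc}, and let $\Omega$ be uniformly $(\Gamma,A,G)$-convex with respect to $u$. Assume F4 and F5, and that F5$^+$ holds or $B_p=0$. Assume also that $D_{pp}A=0$ for $x\in\partial\Omega$, or that $\mathcal G[u]\ge0$ in a neighbourhood $\mathcal N$ of $\partial\Omega$. Then there are $\rho>0$ and $\phi\in C^2(\bar\Omega_\rho)$ with
\[
\cL\phi\le-\sT_1\ \text{ in }\Omega_\rho,\qquad \phi=0\ \text{ on }\partial\Omega,\qquad \phi\ge1\ \text{ on }\{d=\rho\},\qquad |D\phi|\le C,
\]
where $\rho$ and $C$ depend also on $G,\mu,\sigma$ and $\mathcal N$.
\end{Lemma}

\begin{proof}
Let $x\in\Omega_\rho$ have nearest boundary point $y$, so that $Dd(x)=\nu(y)=:\nu$. For small $\rho$ the inclusion in \eqref{conv} holds with $p=Du(x)$. Indeed, under the first alternative $K_A$ does not depend on $p$, and $G(y,u(y),Du(y))=0$. Under the second, $G(y,u(y),Du(x))\ge-C\rho$.

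Let $J=-D^2d+A^kd_k$, evaluated at $x$. Then $PJP=K_A(y,u(y),Du(x))+O(\rho)$. Fixing $\rho$ small and applying Cauchy's inequality to the mixed entries, we get
\[
J\ge K_A(y,u(y),Du(x))-\sigma I-C\nu\otimes\nu.
\]
Thus $J+t_0\nu\otimes\nu-2\sigma I\in\Gamma$ for a constant $t_0>0$. Now $F^{ij}r_{ij}\ge0$ for every $r\in\Gamma$, as one sees from F4 by letting $s\to\infty$ in $F(sr)\le F(w)+F^{ij}(sr_{ij}-w_{ij})$. For $\phi_0=(1-e^{-td})/t$ with $t\ge t_0$, it follows that
\[
-e^{td}\cL\phi_0=F^{ij}(J_{ij}+t\nu_i\nu_j)+B_p\cdot\nu\ge2\sigma\sT+(t-t_0)F^{ij}\nu_i\nu_j-|B_p|.
\]
We claim that the right side is at least $c\sT_1$ for a suitable $t$. If $B_p=0$, this is F5. If F5$^+$ holds, it is true wherever $|w|$ exceeds some constant. At all other points $w$ lies in a fixed compact subset of $\Gamma$, by F3. There $F^{ij}\nu_i\nu_j\ge c$ by F1, and we take $t$ large. A large multiple of $\phi_0$ is the required function.
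\end{proof}

\section{Second derivative estimates}\label{S3}

From now on $F$ is orthogonally invariant. We begin with some consequences of the equation. One differentiation gives $|\cL u_k|\le C\sT_1$. For $h=h(\cdot,u,Du)$ with $h\in C^2$, the chain rule gives
\[
\cL h=h_{p_k}\cL u_k+h_{p_kp_l}F^{ij}u_{ik}u_{jl}+c_{ik}F^{ij}u_{jk}+O(\sT_1),
\]
with bounded $c_{ik}$. Since $|F^{ij}u_{ik}u_{jl}|\le\cE$ and $|F^{ij}u_{jk}|\le(\sT\cE)^{1/2}$ for each choice of the free indices,
\begin{equation}\label{first}
|\cL h|\le C(\cE+\sT_1),\qquad\text{while}\qquad \cL|Du|^2=2\cE+2u_k\cL u_k\ge2\cE-C\sT_1.
\end{equation}
The first constant depends also on the $C^2$ norm of $h$ on a fixed bounded set.

Next put $\cR=F^{ij}D_{11}w_{ij}-D_{11}B$, where $D$ denotes the total derivative. Differentiating $F(w)=B$ twice shows that $\cR\ge0$, by F2. Expanding $\cR$ and discarding the non-negative term $B_{p_kp_l}u_{1k}u_{1l}$, we find
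\begin{equation}\label{second}
\cL u_{11}\ge\cR+F^{ij}A_{ij}^{kl}u_{1k}u_{1l}-C(1+|D^2u|)\sT_1.
\end{equation}

Finally, $F_r(I)$ is a positive multiple of $I$, so the inequality $B\le F(I)+F_r(I)\cdot(w-I)$ bounds the trace of $w$ from below. Therefore
\begin{equation}\label{lower}
|D^2u|\le C\Big(1+\max_{|\xi|\le1}w_{\xi\xi}\Big)\quad\text{on }\bar\Omega,
\end{equation}
where $w_{\xi\xi}=w_{ij}\xi_i\xi_j$.

\subsection{Global second derivative estimates}\label{S31}

\begin{Theorem}\label{T1}
Let $F$ be orthogonally invariant and satisfy F1--F3. Let $A,B\in C^2(\bar\Omega\times\R\times\R^n)$, with $A$ regular and $B>a_0$ convex in $p$. Let $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ be an admissible solution of \eqref{eq}, and let $\bar u$ be admissible with respect to $u$. If either {\rm(i)} F5$^+$ holds or {\rm(ii)} $\bar u$ satisfies \eqref{sub}, then
\begin{equation}\label{global}
\sup_\Omega|D^2u|\le C\Big(1+\sup_{\partial\Omega}|D^2u|\Big),
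\end{equation}
where $C$ depends on $n,F,A,B,\Omega,\bar u$ and $|u|_{1;\Omega}$.
\end{Theorem}

We need an improvement of the inequality $\cR\ge0$. At a point where $w=\operatorname{diag}(\lambda_i)$, invariance under coordinate reflections shows that $\{F^{ij}\}=\operatorname{diag}(f_i)$ is diagonal too.

\begin{Lemma}\label{rot}
At such a point $x_0\in\Omega$, for any real numbers $s_2,\dots,s_n$,
\[
\cR\ge\sum_{i>1}(f_i-f_1)q_i,\qquad q_i:=-4s_iD_1w_{1i}-2s_i^2(\lambda_1-\lambda_i).
\]
\end{Lemma}

\begin{proof}
Let $S$ be the skew-symmetric matrix with $S_{1i}=-S_{i1}=s_i$ for $i>1$ and all other entries zero. Put $W(t)=e^{-tS}w(x_0+te_1)e^{tS}$. Then $F(W(t))$ is the value of $B$ at $x_0+te_1$, so $F^{ij}W_{ij}''(0)\ge D_{11}B$ by F2. With $[X,S]=XS-SX$ we have
\[
W''(0)=D_{11}w+[X,S],\qquad X=2D_1w+[w,S].
\]
The matrix $X$ is symmetric, so $F^{ij}[X,S]_{ij}=2\sum_{i>1}(f_i-f_1)s_iX_{1i}$. It remains to note that $X_{1i}=2D_1w_{1i}+(\lambda_1-\lambda_i)s_i$.
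\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\zeta$ from Lemma \ref{zeta} and consider
\[
Qe^{K\zeta},\qquad Q=w_{\xi\xi}+\alpha|Du|^2,\qquad x\in\bar\Omega,\ |\xi|=1.
\]
The constants $\alpha>0$ and $K\ge1$ will be fixed in this order, in terms of the data. By \eqref{lower}, it suffices to bound $Q$ at a maximum point $(x_0,\xi_0)$ by the right side of \eqref{global}. We may thus assume that $x_0\in\Omega$, and that $Q\ge1$ and $|D^2u|\ge R$ there.

Choose coordinates in which $\xi_0=e_1$ and $w(x_0)=\operatorname{diag}(\lambda_i)$, with $\lambda_1$ the largest eigenvalue. Freeze $\xi=e_1$ and put $Z=\sum f_i\zeta_i^2$. At $x_0$ the function $Q$ is touched from above by a multiple of $e^{-K\zeta}$. Using \eqref{Lzeta}, we have at this point
\begin{equation}\label{max}
DQ=-KQD\zeta,\qquad \cL Q\le Q(K^2Z-K\cL\zeta)\le(K^2+CK)QZ-\delta KQ\sT_1.
\end{equation}

We now bound $\cL Q$ from below at $x_0$. Since $Du_1=\lambda_1e_1+O(1)$, and $A_{ii}^{11}\ge0$ for $i>1$ by \eqref{reg},
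\[
F^{ij}A_{ij}^{kl}u_{1k}u_{1l}\ge-Cf_1\lambda_1^2-C(1+|\lambda_1|)\sT\ge-C\cE-C(1+|D^2u|)\sT.
\]
Together with \eqref{second}, and \eqref{first} for $h=A_{11}$, this gives
\[
\cL w_{11}\ge\cR-C_0\cE-C_0(1+|D^2u|)\sT_1,
\]
with $C_0$ independent of $\alpha$ and $K$. Fix $2\alpha=C_0+1$. From here on $C$ may depend on $\alpha$, but not on $K$. We have $\lambda_1\le Q\le\lambda_1+C$, and $1+|D^2u|\le CQ$ by \eqref{lower}. Hence, by \eqref{first},
\begin{equation}\label{LQ}
\cL Q\ge\cR+\cE-CQ\sT_1.
\end{equation}

Put $s_i=K\zeta_i$ and apply Lemma \ref{rot}. Both $D_1w_{1i}$ and $D_iQ$ equal $u_{11i}+O(Q)$, so \eqref{max} gives $D_1w_{1i}=-Qs_i+O(Q)$. Therefore $|q_i|\le CK^2Q$ and, since $\lambda_1\le Q$,
\[
q_i\ge2Qs_i^2-CQ|s_i|-2|\lambda_i|s_i^2\ge\tfrac32Qs_i^2-CQ-CK^2|\lambda_i|.
\]
The terms $f_1q_i$ and $Qf_1s_1^2$ are bounded in modulus by $CK^2f_1(1+|\lambda_1|)$. Also $\sum f_i|\lambda_i|\le(\sT\cE)^{1/2}+C\sT$. It follows that
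\begin{align*}
\cR&\ge\tfrac32K^2QZ-CQ\sT-CK^2\sum_if_i(1+|\lambda_i|)\\
&\ge\tfrac32K^2QZ-CQ\sT-\cE-CK^4\sT.
\end{align*}
Inserting this in \eqref{LQ} and comparing with \eqref{max}, we arrive at
\[
(\delta K-C)Q\sT_1+\big(\tfrac12K^2-CK\big)QZ\le CK^4\sT_1.
\]
Fix $K$ so that both coefficients on the left are at least $1$. Then $Q\le CK^4$ at $x_0$, as required.
\end{proof}

\subsection{Boundary estimates for second derivatives}\label{S32}

Write $\beta=G_p(\cdot,u,Du)$. We call $G$ \emph{oblique} and \emph{uniformly concave in $p$}, with respect to $u$, if there are constants $\beta_0,\gamma_0>0$ such that
\begin{equation}\label{G}
\beta\cdot\nu\ge\beta_0,\qquad G_{pp}(\cdot,u,Du)\le-\gamma_0I\qquad\text{on }\partial\Omega.
\end{equation}

\begin{Theorem}\label{T2}
Let $F$ be orthogonally invariant and satisfy F1--F5 and F6, and let $A,B$ be as in Theorem \ref{T1}. Let $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ be an admissible solution of \eqref{eq}--\eqref{bc}, where $G\in C^2$ satisfies \eqref{G} and the $C^3$ domain $\Omega$ is uniformly $(\Gamma,A,G)$-convex with respect to $u$. Let $\bar u$ be admissible with respect to $u$. Suppose that one of
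\begin{itemize}
\item[(i)] F5$^+$ holds;
\item[(ii)] $\bar u$ satisfies \eqref{sub} and $B$ is independent of $p$;
\end{itemize}
is true, and also one of
\begin{itemize}
\item[(iii)] $D_{pp}A=0$ on $\partial\Omega\times\R\times\R^n$;
\item[(iv)] $\mathcal G[u]\ge0$ in a neighbourhood $\mathcal N$ of $\partial\Omega$.
\end{itemize}
Then
\[
\sup_\Omega|D^2u|\le C,
\]
where $C$ depends on $n,F,A,B,G,\Omega,\bar u,|u|_{1;\Omega}$ and the quantities $\beta_0,\gamma_0,\mu,\sigma,\mathcal N$ in the hypotheses.
\end{Theorem}

We work under these hypotheses, so that Lemma \ref{phi} and Theorem \ref{T1} are available. Set
\[
M=1+\sup_\Omega|D^2u|,\qquad H=1+\sup_\Omega\frac{\cE}{\sT_1}.
\]
After taking a given boundary point as the origin, we also set
\[
\omega(x)=|x|^2+|Du(x)-Du(0)|^2.
\]

\begin{Lemma}\label{comp}
Let $v\in C^2(\Omega)\cap C^1(\bar\Omega)$, with $v(0)=0$. Suppose that for some number $N>0$,
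\[
v\le N\omega\ \text{ on }\partial\Omega,\qquad v\le N\ \text{ and }\ \cL v\ge-NH\sT_1\ \text{ in }\Omega.
\]
Then $D_\beta v(0)\le CNH$.
\end{Lemma}

\begin{proof}
By \eqref{first}, $|\cL\omega|\le CH\sT_1$. With $\phi$ from Lemma \ref{phi} and $C_1$ large, the function $V=v-N\omega-C_1NH\phi$ therefore satisfies $\cL V>0$ in $\Omega_\rho$ and $V\le0$ on $\partial\Omega_\rho$. Hence $V\le0=V(0)$ in $\Omega_\rho$. Since $\beta$ points inward, $D_\beta V(0)\le0$. The assertion follows because $D\omega(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X(x)=(x,u(x),Du(x))$, so that $|X(x)-X(0)|^2\le C\omega(x)$. Differentiating \eqref{bc} along a tangent vector $\tau$ gives
\begin{equation}\label{mixed}
u_{\tau\beta}=g\cdot\tau\quad\text{on }\partial\Omega,\qquad g:=-G_x-G_zDu.
\end{equation}
Both $g$ and $\beta$ are bounded Lipschitz functions of $X$. At a boundary point, any unit vector $\xi$ splits as $\xi=\tau+\theta\beta$, with $\tau$ tangent and $\theta=\xi\cdot\nu/(\beta\cdot\nu)$ bounded. Then
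\begin{equation}\label{split}
u_{\xi\xi}=u_{\tau\tau}+2\theta\,g\cdot\tau+\theta^2u_{\beta\beta}.
\end{equation}

\smallskip
\emph{The pure oblique derivative.} Take any boundary point as the origin, and let
\[
v(x)=DG(X(0))\cdot(X(x)-X(0)),
\]
where $DG$ is the gradient in all the variables $(x,z,p)$. As $G(X)=0$ on $\partial\Omega$, Taylor's formula gives $|v|\le C\omega$ there. In $\Omega$ we have $|v|\le C$, and $|\cL v|\le CH\sT_1$ by \eqref{first}. Since $D_\beta v(0)=u_{\beta\beta}(0)+O(1)$, Lemma \ref{comp} with $N=C$ shows that
\begin{equation}\label{obl}
u_{\beta\beta}\le CH\quad\text{on }\partial\Omega.
\end{equation}

\smallskip
\emph{The pure tangential derivatives.} Let $m\ge0$ be the maximum of $u_{\tau\tau}$ over all boundary points and all tangent vectors with $|\tau|\le1$. We claim that
\begin{equation}\label{tan}
m^2\le CMH.
\end{equation}
We may assume that $m>0$ and that it is attained at the origin with $\tau=e_1$. The first component $\nu_1$ of the normal then vanishes at $0$.

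Apply \eqref{split} to $\xi=e_1$ at a point $x\in\partial\Omega$. Here $\theta=\nu_1/(\beta\cdot\nu)=O(|x|)$, and $\tau=e_1-\theta\beta$ satisfies $u_{\tau\tau}\le m|\tau|^2=m(1-2\theta\beta_1+\theta^2|\beta|^2)$. Consequently
\[
u_{11}\le m+\nu_1\psi+CM|x|^2,\qquad \psi:=\frac{2(g_1-m\beta_1)}{\beta\cdot\nu},
\]
where $g_1,\beta_1$ are the first components of $g,\beta$. We have $|\psi|\le CM$ and $|\psi(x)-\psi(0)|\le CM\omega^{1/2}$. Also $\nu_1$ agrees with a linear function of $x$ up to $O(|x|^2)$. Thus $\nu_1\psi=\ell\cdot x+O(M\omega)$ on $\partial\Omega$, for a constant vector $\ell$ with $|\ell|\le CM$.

The function $v=u_{11}-m-\ell\cdot x$ therefore vanishes at $0$, and satisfies $v\le CM\omega$ on $\partial\Omega$ and $v\le CM$ in $\Omega$. By \eqref{second} with $\cR\ge0$, and \eqref{reg2} with $\eta=Du_1$,
\[
\cL v\ge-CM(\sT\cE)^{1/2}-CM\sT_1\ge-CMH\sT_1.
\]
Lemma \ref{comp}, now with $N=CM$, gives $u_{11\beta}(0)\le CMH$.

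On the other hand, differentiate \eqref{bc} twice along the geodesic of $\partial\Omega$ that leaves $0$ with velocity $e_1$. By \eqref{G},
\[
u_{11\beta}(0)=-G_{p_kp_l}u_{1k}u_{1l}+O(M)\ge\gamma_0m^2-CM.
\]
These two inequalities prove \eqref{tan}.

\smallskip
\emph{Conclusion.} By \eqref{split}, \eqref{obl} and \eqref{tan}, we have $u_{\xi\xi}\le C(\sqrt{MH}+H)$ on $\partial\Omega$ for all unit vectors $\xi$. Then \eqref{lower} and Theorem \ref{T1} give $M\le C(\sqrt{MH}+H)$, and so
\begin{equation}\label{MH}
M\le CH.
\end{equation}
Finally $\cE\le2F^{ij}w_{ik}w_{jk}+C\sT$, so F6 implies $H\le\epsilon M+C_\epsilon$ for every $\epsilon>0$. Taking $\epsilon$ small in \eqref{MH} bounds $M$.
\end{proof}

\begin{remark}
Theorem \ref{T2} is stated in \cite{JT2} for $G\in C^{2,1}$ and $\partial\Omega\in C^{3,1}$, which is slightly more than we have used. Condition F6 enters only in the last step, so \eqref{MH} holds without it.
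\end{remark}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, Contraction of convex hypersurfaces in Euclidean space, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian, Acta Math. 155 (1985), 261--301.

\bibitem{CW} K.-S. Chou, X.-J. Wang, A variational theory of the Hessian equation, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{Ge} C. Gerhardt, Closed Weingarten hypersurfaces in Riemannian manifolds, J. Differential Geom. 43 (1996), 612--641.

\bibitem{Gu} B. Guan, Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds, Duke Math. J. 163 (2014), 1491--1524.

\bibitem{ITW} N. M. Ivochkina, N. S. Trudinger, X.-J. Wang, The Dirichlet problem for degenerate Hessian equations, Comm. Partial Differential Equations 29 (2004), 219--235.

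\bibitem{JT1} F. Jiang, N. S. Trudinger, Oblique boundary value problems for augmented Hessian equations I, Bull. Math. Sci. 8 (2018), 353--411; arXiv:1511.08935.

\bibitem{JT2} F. Jiang, N. S. Trudinger, Oblique boundary value problems for augmented Hessian equations II, Nonlinear Anal. 154 (2017), 148--173; arXiv:1606.02377.

\bibitem{JT3} F. Jiang, N. S. Trudinger, On the Dirichlet problem for general augmented Hessian equations, arXiv:1903.12410.

\bibitem{JTY1} F. Jiang, N. S. Trudinger, X.-P. Yang, On the Dirichlet problem for Monge--Amp\`ere type equations, Calc. Var. Partial Differential Equations 49 (2014), 1223--1236.

\bibitem{JTY2} F. Jiang, N. S. Trudinger, X.-P. Yang, On the Dirichlet problem for a class of augmented Hessian equations, J. Differential Equations 258 (2015), 1548--1576; arXiv:1402.2347.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger, J. Urbas, The Neumann problem for equations of Monge--Amp\`ere type, Comm. Pure Appl. Math. 39 (1986), 539--563.

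\bibitem{MTW} X.-N. Ma, N. S. Trudinger, X.-J. Wang, Regularity of potential functions of the optimal transportation problem, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{TW} N. S. Trudinger, X.-J. Wang, On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143--174.

\bibitem{U1} J. Urbas, Oblique boundary value problems for equations of Monge--Amp\`ere type, Calc. Var. Partial Differential Equations 7 (1998), 19--39.

\bibitem{U2} J. Urbas, The second boundary value problem for a class of Hessian equations, Comm. Partial Differential Equations 26 (2001), 859--882.

\bibitem{U3} J. Urbas, Hessian equations on compact Riemannian manifolds, in: Nonlinear Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, New York, 2002, 367--377.

\end{thebibliography}

\end{document}
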